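\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\title[A local characterization of $\mathfrak{gl}(m|n)$ crystals]
{A local characterization of $\mathfrak{gl}(m|n)$ and orthosymplectic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\AL}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ZERO}{\boldsymbol{0}}
\newcommand{\KE}[1]{\tilde e_{#1}}
\newcommand{\KF}[1]{\tilde f_{#1}}
\newcommand{\oa}{\mathsf{a}}
\newcommand{\ob}{\mathsf{b}}
\newcommand{\oc}{\mathsf{c}}
\newcommand{\od}{\mathsf{d}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hw}{hw}
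\DeclareMathOperator{\dep}{depth}

\begin{document}

\begin{abstract}
Stembridge and Tsuchioka described the crystals of simply-laced and doubly-laced Kac--Moody algebras by local axioms.
We do this for the Benkart--Kang--Kashiwara crystals of the Lie superalgebra $\gl(m|n)$, for all $m$ and $n$,
and for Kwon's crystals of $\mathfrak{osp}(2m+1|2n)$, $\mathfrak{spo}(2m|2n)$ ($m\geq2$) and $\mathfrak{osp}(2m|2n)$ ($m\geq3$).
Three of the axioms involve three colors, and we show that two colors are not enough.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Crystals of words}\label{words}
Fix $m,n\geq1$ and write $\bar k=-k$. The letters and the colors of $\gl(m|n)$ are
\[
\AL=\{\bar m<\dots<\bar1<1<\dots<n\},\qquad I=\{\overline{m-1},\dots,\bar1,0,1,\dots,n-1\}.
\]
The simple roots in $\mathbb{Z}^{\AL}$ are $\alpha_0=\epsilon_{\bar1}-\epsilon_1$ and, for $k>0$,
$\alpha_{\bar k}=\epsilon_{\overline{k+1}}-\epsilon_{\bar k}$ and $\alpha_k=\epsilon_k-\epsilon_{k+1}$.
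The color $0$ is odd and the other colors are even.

A colored directed graph $X$ is \emph{good} if the arrows of each color form disjoint finite paths.
We then write $\KF{i}x=y$ and $\KE{i}y=x$ for an $i$-arrow $x\to y$, and an operator takes the value $\ZERO$ where there is no arrow.
The numbers $\varepsilon_i(x)$ and $\varphi_i(x)$ count how many times $\KE{i}$ and $\KF{i}$ can be applied to $x$.
Two colors $i,j$ \emph{commute} if each of $\KE{i},\KF{i}$ commutes with each of $\KE{j},\KF{j}$ on $X\sqcup\{\ZERO\}$.
For a set $J$ of colors, a \emph{$J$-component} is a connected component for the arrows with colors in $J$,
and a \emph{$J$-operator} is one of $\KE{j},\KF{j}$ with $j\in J$.
If $i$ and $j$ commute, every $\{i,j\}$-component is a product of two paths.
Except in \S\ref{even}, graphs carry a weight map $\wt=(\wt_a)_{a\in\AL}:X\to\N^{\AL}$, and isomorphisms preserve it.

For an even color $k\in I$, we define an \emph{outward operator} $g_k$ and its partial inverse by
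\[
(k^+,g_k,g_k^{-1},\gamma_k,\beta_k)=
\begin{cases}
(k-1,\KE{k},\KF{k},\varepsilon_k,\varphi_k)&(k<0),\\
(k+1,\KF{k},\KE{k},\varphi_k,\varepsilon_k)&(k>0).
\end{cases}
\]
We also put $\sigma_{\bar1}=\KF{0}$ and $\sigma_1=\KE{0}$.

The crystals of the tensor powers of the vector representation of $U_q(\gl(m|n))$ form the \emph{word graph}.
Its vertices are the words in $\AL$, and $\wt_a$ counts the letters $a$.
The tensor product rule \cite[Proposition 2.8]{BKK} gives the arrows as follows.
\begin{enumerate}
\item[(W1)] For $k\neq0$, read $k^+$ as ``('' and $k$ as ``)'', and match the brackets.
Then $g_k$ changes the rightmost unmatched $k$ to $k^+$, and $g_k^{-1}$ changes the leftmost unmatched $k^+$ to $k$.
\item[(W2)] For $k=\pm1$, if the leftmost letter from $\{\bar1,1\}$ is $k$, then $\sigma_k$ changes it to $-k$.
\end{enumerate}
The result is $\ZERO$ when there is no such letter.

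\subsection{Normal crystals}
A graph is \emph{normal} if each of its components is isomorphic to a component of the word graph.
The connected normal graphs are the crystals of the irreducible polynomial representations.

A partition $\lambda$ is an \emph{$(m|n)$-hook} if $\lambda_{m+1}\leq n$.
A \emph{tableau} has weakly increasing rows and columns, with no barred letter repeated in a column and no unbarred letter repeated in a row.
We read its rows from top to bottom, each from right to left. Put $t_+=\max(t,0)$.

\begin{Thm}[{\cite[\S4, \S5]{BKK}}]\label{bkk}
For an $(m|n)$-hook $\lambda$, the tableaux of shape $\lambda$ form a connected component $\B(\lambda)$ of the word graph.
It has exactly one vertex of the highest weight
\[
\hw(\lambda)=(\lambda_1,\dots,\lambda_m,(\lambda'_1-m)_+,\dots,(\lambda'_n-m)_+).
\]
Every component of the word graph is isomorphic to exactly one $\B(\lambda)$.
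\end{Thm}

In particular, $\B(\lambda)$ has no nontrivial automorphism.
Our problem is to recognize normal graphs by local conditions, as Stembridge did for $\gl(m)$.
The first obstacle is that $\B(\lambda)$ may have several sources (the fake highest weight vectors of \cite{BKK}),
so the operators $\KE{i}$ are not confluent.
For instance, when $m=n=2$, the words $\bar2\bar2\bar11$ and $2\bar2\bar11$ lie in one component and are killed by every $\KE{i}$.

\subsection{Axioms for even colors}\label{even}
Let $M=(a_{ij})$ be a Cartan matrix of finite type with no component $G_2$. In a good graph, put
$\Delta_{ij}(x)=\varepsilon_j(\KE{i}x)-\varepsilon_j(x)$ and $\nabla_{ij}(x)=\varphi_j(\KF{i}x)-\varphi_j(x)$.
Stembridge's axioms are the following, for all $i\neq j$.
\begin{enumerate}
\item[(St1)] If $y=\KE{i}x\ne\ZERO$, then $\Delta_{ij}(x)$ and $\nabla_{ij}(y)$ are nonnegative with sum $-a_{ji}$.
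\item[(St2)] Let $\KE{i}x\neq\ZERO\neq\KE{j}x$.
If $\Delta_{ij}(x)=0$, then $z=\KE{i}\KE{j}x=\KE{j}\KE{i}x\neq\ZERO$ and $\nabla_{ji}(z)=0$.
If $\Delta_{ij}(x)=\Delta_{ji}(x)=1$, then $z=\KE{i}\KE{j}^2\KE{i}x=\KE{j}\KE{i}^2\KE{j}x\neq\ZERO$ and $\nabla_{ij}(z)=\nabla_{ji}(z)=1$.
\item[(St3)] (St2) holds after exchanging $\tilde e$ with $\tilde f$ and $\Delta$ with $\nabla$.
\end{enumerate}
We call a good graph \emph{$M$-admissible} if it satisfies (St1)--(St3) and, for each pair of colors of type $B_2$,
Tsuchioka's four local axioms (S6)--(S9) of \cite{Tsu}. Pairs of type $B_2$ occur only in Theorem \ref{ospthm}.

\begin{Thm}[\cite{Ste,Tsu}]\label{stts}
A connected good graph in which every sequence of raising operators terminates is $M$-admissible
if and only if it is a highest weight crystal of type $M$.
\end{Thm}

These papers assume a maximum element. Here it is supplied by Newman's lemma \cite{New},
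because the axioms make the raising operators locally confluent.

\subsection{The main result}
Consider the following conditions on an $I$-colored graph $X$.
\begin{enumerate}
\item[(L1)] $X$ is good, each $i$-arrow lowers the weight by $\alpha_i$, and $\beta_k-\gamma_k=\wt_{k^+}-\wt_k$ for $k\neq0$.
\item[(L2)] The arrows of even colors form an $(A_{m-1}\oplus A_{n-1})$-admissible graph.
\item[(L3)] If $\wt_{\bar1}(x)+\wt_1(x)>0$, then $x$ lies on exactly one $0$-arrow.
\item[(L4)] The color $0$ commutes with every color $k$ such that $|k|\geq2$.
\item[(L5)] Let $k\in I\cap\{\bar1,1\}$ and $y=\sigma_kx\neq\ZERO$. Then $\gamma_k(y)=(\gamma_k(x)-1)_+$.
If moreover $\gamma_k(x)>0$, $o\in\{g_k,g_k^{-1}\}$ and $oy\neq\ZERO$, then $\sigma_k\,ox=oy$.
\end{enumerate}

\begin{Def}\label{anchor}
Let $m,n\geq2$. An \emph{anchor} is a vertex $x$ with $\KE{\bar1}x=\KF{1}x=\ZERO$. For an anchor $x$, put
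\[
\oa x=\KF{0}x,\qquad \ob x=\KF{1}\KF{0}\KF{\bar1}x,\qquad \oc x=\KF{0}\KF{\bar1}x,\qquad \od x=\KE{0}\KE{1}x,
\]
where a value that is not an anchor is replaced by $\ZERO$.
\end{Def}

The remaining axioms are confluence relations, imposed at every anchor $x$.
\begin{enumerate}
\item[(R1)] $\oa x\neq\ZERO\neq\ob x\ \Rightarrow\ \ob\oa x=\oa\ob x\neq\ZERO$.
\item[(R2)] $\od\oa x\neq\ZERO\neq\oc x\ \Rightarrow\ \ob\od\oa x=\oc x$.
\item[(R3)] $\od x\neq\ZERO\neq\oc\ob x\ \Rightarrow\ \ob\oa\ob\od x=\oc\ob x$.
\end{enumerate}
They are regarded as vacuous if $m=1$ or $n=1$.

\begin{Thm}\label{main}
Let $m,n\geq1$. An $I$-colored directed graph with weights in $\N^{\AL}$ is normal if and only if it satisfies
\textup{(L1)--(L5)} and \textup{(R1)--(R3)}.
\end{Thm}

\begin{Rem}
The axioms refer only to weights, string lengths and closed walks of at most $14$ arrows, whatever $m$ and $n$ are.
Neither finiteness nor the existence of a maximum element is assumed.
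\end{Rem}

\begin{Ex}\label{hexagon}
The following instance of \textup{(R3)} lies in a copy of $\B((2,1))$.
\[
\bar2\bar22\xrightarrow{\od}\bar2\bar2\bar1\xrightarrow{\ob}2\bar2\bar1\xrightarrow{\oa}2\bar21\xrightarrow{\ob}212,
\qquad
\bar2\bar22\xrightarrow{\ob}2\bar22\xrightarrow{\oc}212.
\]
\end{Ex}

For a finite crystal of a semisimple Lie algebra, it is enough to examine two colors at a time \cite[Proposition 2.4.4]{KMN}.
This fails for $\gl(m|n)$.

\begin{Prop}\label{sharp}
\textup{(1)} For $m=n=2$, none of \textup{(R1)}, \textup{(R2)}, \textup{(R3)} follows from the other seven axioms.

\textup{(2)} For all $m,n\geq2$, there is a finite connected graph that is not normal, although for any two colors $i,j$
each of its $\{i,j\}$-components is isomorphic to an $\{i,j\}$-component of $\B((2,1))$.
\end{Prop}

\subsection{Orthosymplectic variants}
Fix an integer $\ell\geq1$ and a row of the following table. We add a color $\bar m$ to $I$.
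\[
\begin{array}{c|c|c|c}
\text{superalgebra}&M&\alpha_{\bar m}&\varphi_{\bar m}-\varepsilon_{\bar m}\\ \hline
\mathfrak{osp}(2m+1|2n),\ m\geq2&B_m&-\epsilon_{\bar m}&\ell-2\wt_{\bar m}\\
\mathfrak{spo}(2m|2n),\ m\geq2&C_m&-2\epsilon_{\bar m}&\ell-\wt_{\bar m}\\
\mathfrak{osp}(2m|2n),\ m\geq3&D_m&-\epsilon_{\bar m}-\epsilon_{\overline{m-1}}&\ell-\wt_{\bar m}-\wt_{\overline{m-1}}
\end{array}
\]
Here $M$ is the Cartan matrix of the colors $\bar m,\dots,\bar1$.
Let $\mathcal{P}_\ell$ be the set of $(m|n)$-hooks $\lambda$ for which the last column is nonnegative at the weight $\hw(\lambda)$.

Kwon \cite{Kw2,Kw3} proved that, for $\lambda\in\mathcal{P}_\ell$, the irreducible module of the quantum superalgebra with highest weight
$\ell\Lambda_{\bar m}+\hw(\lambda)$ is integrable for the even colors, has its weights in $\ell\Lambda_{\bar m}+\N^{\AL}$,
and has a crystal base with a connected crystal $\mathbf{T}(\lambda,\ell)$.
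The vertices are tuples of tableaux on which the colors in $I$ act by the tensor product rule, so the $I$-components are normal.
These crystals are infinite. We omit the constant $\ell\Lambda_{\bar m}$ from their weights.

\begin{Thm}\label{ospthm}
A connected good $(I\sqcup\{\bar m\})$-colored graph with weights in $\N^{\AL}$ is isomorphic to $\mathbf{T}(\lambda,\ell)$
for some $\lambda\in\mathcal{P}_\ell$ if and only if the following hold.
\begin{enumerate}
\item[(O1)] The arrows with colors in $I$ satisfy \textup{(L1)--(L5)} and \textup{(R1)--(R3)}.
\item[(O2)] Each $\bar m$-arrow lowers the weight by $\alpha_{\bar m}$, and $\varphi_{\bar m}-\varepsilon_{\bar m}$ is as in the table.
\item[(O3)] The arrows of nonzero colors form an $(M\oplus A_{n-1})$-admissible graph.
\item[(O4)] The colors $\bar m$ and $0$ commute.
\end{enumerate}
\end{Thm}

\subsection{Comparison with previous studies}
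We know of no earlier local characterization of the crystals in \cite{BKK} or in \cite{Kw2,Kw3}.

\subsubsection{Comparison with \cite{Ste,Tsu}}
The method comes from these papers: find finitely many confluence relations with locally visible hypotheses,
check them in an explicit model, and rebuild the graph from the top.
To apply it in spite of the fake highest weight vectors, we make two changes.
For $\gl(2|2)$ we work with anchors and let one operator, $\od$, run against the arrows.
Then $\ob,\od,\oa$ lower the weight by the simple roots of the order $\bar2<2<\bar1<1$, and the top becomes unique.
In higher rank we prove confluence for whole components of a smaller superalgebra, treating one side of the odd node at a time.
That step is a variant of the induction in \cite[Proposition 2.4.4]{KMN}.

\subsubsection{Comparison with \cite{AO,GHPS}}
Assaf and Oguz proposed local axioms for the crystals of the queer superalgebra $\mathfrak{q}(n)$.
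Gillespie, Hawkes, Poh and Schilling showed that these do not suffice.
They gave a characterization which also assumes that a graph on the even components agrees with that of a normal crystal.
Our (L5) is modeled on a relation in \cite{AO}, and the use of a graph on even components,
with odd arrows moved to an extreme position (Lemma \ref{slide}), follows \cite{GHPS}.
In Theorem \ref{main} that graph is determined by the local axioms.

\subsubsection{Comparison with \cite{Kw1}}
The model in \S\ref{typical} is a version in words of Kwon's crystal of a Kac module, in the case $\gl(2|2)$.

\subsection{Possible applications and further questions}
By Theorem \ref{main}, the weight generating function of a finite graph satisfying the axioms
is a sum of the hook Schur functions of Berele and Regev \cite{BR}.
Hook Schur positivity can therefore be proved by local checks, without an insertion algorithm.

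Theorem \ref{ospthm} leaves out the small values of $m$ for which $\bar m$ is adjacent to $0$,
and the family $\mathfrak{spo}(2m|2n+1)$, for which $\bar m$ is odd. We have not studied these cases.

\section{Proof of Theorem \ref{main}: normal graphs satisfy the axioms}\label{nec}

\subsection{A reduction to $\gl(2|2)$}\label{red}
In the word graph, the even colors act separately on the barred and the unbarred subword by the usual rule of type $A$.
This gives (L1) and (L2). Axioms (L3) and (L4) are immediate from (W1) and (W2).

For (L5), the bracket word of $y$ for the color $k$ is obtained from that of $x$ by deleting the first ``)''.
Suppose that this bracket is preceded by $c$ brackets ``('' and followed by a word $w$ which, taken alone, has $u$ unmatched brackets ``)''.
Then $\gamma_k(x)=(u+1-c)_+$ and $\gamma_k(y)=(u-c)_+$.
If $\gamma_k(x)>0$, the first $c$ brackets are matched in both $x$ and $y$.
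So when $oy\neq\ZERO$, the operator $o$ changes the same letter of $w$ in $x$ and in $y$.
This letter is to the right of the one changed by $\sigma_k$, whence $\sigma_k\,ox=oy$.

The colors $\bar1,0,1$ ignore all letters except $\bar2,\bar1,1,2$.
It remains to prove (R1)--(R3) for $m=n=2$, which we assume in the rest of \S\ref{nec}.

\begin{Rem}\label{sym}
Changing the signs of all letters and colors, and reversing all arrows, exchanges $\gl(m|n)$ with $\gl(n|m)$.
This takes $g_k$ to $g_{-k}$ and $\sigma_k$ to $\sigma_{-k}$. It preserves the word graph, normality and \textup{(L1)--(L5)}.
\end{Rem}

\subsection{Auxiliary lemmas}\label{aux}
Let $X$ satisfy (L1)--(L5). We write $g=g_{\bar1}$, $h=g_1$, $\gamma=\gamma_{\bar1}$, $\eta=\gamma_1$,
and we list weights in the order
\[
(p,q,r,s)=(\wt_{\bar2},\wt_2,\wt_{\bar1},\wt_1),\qquad\text{with } P=p-r,\quad Q=q-s.
\]
By (L1) and (L2), each even component contains one anchor $x$ and is the rectangle
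$\{g^{-i}h^{-j}x\mid 0\leq i\leq P(x),\ 0\leq j\leq Q(x)\}$.

The \emph{anchor graph} $\Gamma(X)$ has the anchors as vertices, with their weights,
and has a labeled edge from $x$ to each of $\oa x,\ob x,\oc x,\od x$ that is not $\ZERO$.
The edges $\oa,\ob,\oc,\od$ change $(P,Q)$ by
\begin{equation}\label{shift}
(1,-1),\quad(-1,1),\quad(-1,-1),\quad(-1,-1)
\end{equation}
respectively, and each of them decreases $3p+2q+r$.

By (L5), a $0$-arrow $u\to v$ satisfies $\gamma(v)=(\gamma(u)-1)_+$ and $\eta(u)=(\eta(v)-1)_+$.
Call it \emph{reduced} if $\gamma(v)=\eta(u)=0$.
The reduced arrows are those of the form $g^{-i}x\to h^{-j}y$ with anchors $x,y$ and $i,j\in\{0,1\}$.
They correspond bijectively to the edges of $\Gamma(X)$:
\begin{equation}\label{dict}
\begin{array}{c|cccc}
(i,j)&(0,0)&(1,1)&(1,0)&(0,1)\\ \hline
\text{edge}&y=\oa x&y=\ob x&y=\oc x&x=\od y.
\end{array}
\end{equation}

\begin{Lem}\label{slide}
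If $X$ is connected, so is $\Gamma(X)$. If $X'$ also satisfies \textup{(L1)--(L5)} and $\Gamma(X)\cong\Gamma(X')$, then $X\cong X'$.
\end{Lem}

\begin{proof}
Let $u\to v$ be a $0$-arrow. If $\gamma(v)>0$, then (L5) gives a $0$-arrow $gu\to gv$ with $\gamma(gu)>0$.
If $\eta(u)>0$, it gives $hu\to hv$ with $\eta(hv)>0$.
Either step decreases $\gamma(v)+\eta(u)$, so some reduced arrow joins the same two even components. This proves the first claim.

An isomorphism of anchor graphs extends over the rectangles to a bijection that preserves even arrows and reduced arrows.
By (L5), applied in $X'$ with $o=g^{-1}$ or $h^{-1}$, each step above can be undone there.
So the bijection preserves all $0$-arrows, by induction on $\gamma(v)+\eta(u)$. The same holds for its inverse.
\end{proof}

An edge at the anchor $x$ is called \emph{central}, \emph{left} or \emph{right} at $x$
if its reduced arrow meets the rectangle of $x$ in $x$, $g^{-1}x$ or $h^{-1}x$ respectively.
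By \eqref{dict}, a central edge is an $\oa$-edge or an incoming $\oc$ or $\od$.
A left edge is an outgoing $\ob$ or $\oc$, and a right edge is an incoming $\ob$ or an outgoing $\od$.
By (L3) there is at most one edge of each of the three kinds.

\begin{Lem}\label{ports}
Let $x$ be an anchor.
\begin{enumerate}
\item $x$ has a central edge if and only if $r(x)+s(x)>0$.
\item $x$ has a left edge if and only if $P(x)>0$ and $x$ has no incoming $\oc$.
\item $x$ has a right edge if and only if $Q(x)>0$ and $x$ has no incoming $\od$.
\item If $P(x),Q(x)>0$, then $x$ lies on exactly one $\ob$-edge.
\end{enumerate}
\end{Lem}

\begin{proof}
Every $0$-arrow at $x$ is reduced, so (1) follows from (L3).

For (2), let $u=g^{-1}x\neq\ZERO$. It lies on exactly one $0$-arrow, and $x$ has a left edge exactly when this arrow starts at $u$.
If $w\to u$ is a $0$-arrow, then $\gamma(w)=2$ and (L5) gives $gw\to x$, which is an incoming $\oc$.
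Conversely, a $0$-arrow $w'\to x$ with $\gamma(w')=1$ gives $g^{-1}w'\to u$. Part (3) is symmetric.

For (4), the vertex $z=g^{-1}h^{-1}x$ lies on exactly one $0$-arrow.
If $z\to v$, then $\eta(v)=2$ and (L5) gives $g^{-1}x\to hv$, which is an outgoing $\ob$.
Conversely, applying $h^{-1}$ to the arrow of an outgoing $\ob$ gives a $0$-arrow starting at $z$.
By symmetry, a $0$-arrow ends at $z$ exactly when $x$ has an incoming $\ob$.
\end{proof}

\subsection{The graphs $\Gamma_\omega$}\label{gam}
Let $\Omega$ be the set of $\omega=(p,q,r,s)\in\N^4$ such that
\[
\omega=0,\qquad\text{or}\quad p\geq1,\ r=s=0,\qquad\text{or}\quad P,Q,r\geq1.
\]
Let $\Gamma_0$ be a single vertex $U_{00}$. For $\omega\neq0$, the graph $\Gamma_\omega$ is defined by Table \ref{tab}.
A vertex is present if its condition holds, and the last eight vertices require $r\geq1$ in addition.
An edge is present if both of its ends are.
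An entry $\oa\to V_0$ denotes an outgoing $\oa$ to $V_0$, and $\ob\leftarrow U_{00}$ denotes an incoming $\ob$ from $U_{00}$.
The third column is computed from the value $(P,Q)$ at $U_{00}$ by \eqref{shift}.

\begin{table}[ht]
\small
\[
\begin{array}{l|l|l|lll}
&\text{condition}&\text{value of }(P,Q)&\text{central}&\text{left}&\text{right}\\ \hline
U_{00}&&(P,Q)&\oa\to V_0&\ob\to W_0&\od\to O\\
W_0&&(P-1,Q+1)&\oa\to Y_{00}&\oc\to Y_{10}&\ob\leftarrow U_{00}\\
Y_{10}&P\geq2&(P-2,Q)&\oc\leftarrow W_0&&\ob\leftarrow V_1\\
O&Q\geq1&(P-1,Q-1)&\od\leftarrow U_{00}&\ob\to U_{10}&\\
U_{10}&P\geq2,\ Q\geq1&(P-2,Q)&\oa\to V_1&\oc\to V_2&\ob\leftarrow O\\
V_1&P\geq2,\ Q\geq1&(P-1,Q-1)&\oa\leftarrow U_{10}&\ob\to Y_{10}&\od\to U_{11}\\
V_2&P\geq3,\ Q\geq1&(P-3,Q-1)&\oc\leftarrow U_{10}&&\ob\leftarrow U_{11}\\
U_{11}&P\geq2,\ Q\geq2&(P-2,Q-2)&\od\leftarrow V_1&\ob\to V_2&\\ \hline
V_0&&(P+1,Q-1)&\oa\leftarrow U_{00}&\ob\to Y_{00}&\od\to U_{01}\\
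Y_{00}&&(P,Q)&\oa\leftarrow W_0&\oc\to Z&\ob\leftarrow V_0\\
Z&&(P-1,Q-1)&\oc\leftarrow Y_{00}&&\ob\leftarrow Y_{01}\\
U_{01}&Q\geq2&(P,Q-2)&\od\leftarrow V_0&\ob\to W_1&\\
W_1&Q\geq2&(P-1,Q-1)&\oa\to Y_{01}&\oc\to Y_{11}&\ob\leftarrow U_{01}\\
Y_{01}&Q\geq2&(P,Q-2)&\oa\leftarrow W_1&\ob\to Z&\od\to W_2\\
Y_{11}&P\geq2,\ Q\geq2&(P-2,Q-2)&\oc\leftarrow W_1&&\ob\leftarrow W_2\\
W_2&Q\geq3&(P-1,Q-3)&\od\leftarrow Y_{01}&\ob\to Y_{11}&
\end{array}
\]
\caption{The graph $\Gamma_\omega$}\label{tab}
\end{table}

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.75,yscale=.85,>=stealth]
\foreach \nm/\tx/\xx/\yy in {U00/U_{00}/0/.5,O/O/1/2,W0/W_0/1/.7,V0/V_0/1/-.7,
U10/U_{10}/2/2.6,Y00/Y_{00}/2/0,U01/U_{01}/2/-1.6,V1/V_1/3/1.7,W1/W_1/3/-2,
Y10/Y_{10}/4/.9,U11/U_{11}/4/1.9,Y01/Y_{01}/4/-1,V2/V_2/5/2.6,Z/Z/5/0,
W2/W_2/5/-1.3,Y11/Y_{11}/6/-2}
  \node (\nm) at (\xx,\yy) {$\tx$};
\foreach \fr/\ta/\lb in {U00/V0/a,U00/W0/b,U00/O/d,W0/Y00/a,W0/Y10/c,O/U10/b,
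U10/V1/a,U10/V2/c,V1/Y10/b,V1/U11/d,U11/V2/b,V0/Y00/b,V0/U01/d,Y00/Z/c,
U01/W1/b,W1/Y01/a,W1/Y11/c,Y01/Z/b,Y01/W2/d,W2/Y11/b}
  \draw[->] (\fr) -- node[fill=white,inner sep=1pt] {$\scriptstyle\mathsf{\lb}$} (\ta);
\end{tikzpicture}
\caption{$\Gamma_\omega$ for $r\geq1$ and $P,Q\geq3$}\label{fig}
\end{figure}

The hypothesis of (R1) can hold only at $U_{00}$, that of (R2) only at $U_{10}$ and $W_1$, and that of (R3) only at $U_{00}$ and $V_0$.
Whenever it holds, the whole corresponding face of Figure \ref{fig} is present. Hence $\Gamma_\omega$ satisfies (R1)--(R3).

\begin{Lem}\label{cover}
Let $X$ be connected and satisfy \textup{(L1)--(L5)}.
Any homomorphism $\pi:\Gamma_\omega\to\Gamma(X)$ of labeled directed graphs with $\wt\pi(U_{00})=\omega$ is bijective on vertices and edges.
\end{Lem}

\begin{proof}
Every vertex of $\Gamma_\omega$ has a central edge, except $U_{00}$ and $W_0$ when $r=s=0$, and then their images have none.
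So a vertex has an incoming $\oc$ or $\od$ exactly when its image does.
Table \ref{tab} shows that the left and right edges of each vertex are present exactly under the conditions of Lemma \ref{ports} (2), (3).
Thus $\pi$ is bijective on the edges at each vertex.
As $\Gamma(X)$ is connected, $\pi$ is onto and all its fibers have the same size.
Since $U_{00}$ is the only vertex with no incoming edge, this size is $1$.
\end{proof}

\subsection{A realization of $\Gamma_\omega$ by words}\label{real}
For $\omega\in\Omega$ we construct a homomorphism as in Lemma \ref{cover}, into the anchor graph of a component $X_\omega$ of the word graph.
For $\omega=0$ we take the empty word.

\subsubsection{The case $r=s=0$}
We take
\begin{align*}
U_{00}&=\bar2^p2^q,& W_0&=2\,\bar2^{p-1}2^q,\\
Y_{10}&=21\,\bar2^{p-2}2^q,& O&=\bar2^p\,\bar1\,2^{q-1},\\
U_{10}&=2\,\bar2^{p-1}\bar1\,2^{q-1},& V_1&=2\,\bar2^{p-1}1\,2^{q-1},\\
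V_2&=21\,\bar2^{p-2}\bar1\,2^{q-1},& U_{11}&=2\,\bar2^{p-1}\bar11\,2^{q-2}.
\end{align*}
The nine edges are read off from (W1) and (W2).
In each $\ob$ or $\oc$, the operator $\KF{0}\KF{\bar1}$ turns the first $\bar2$ into $1$.
In each $\od$, the operator $\KE{1}$ changes the first letter of the final block of $2$'s.
For example, $\KF{0}\KF{\bar1}U_{11}=21\,\bar2^{p-2}\bar11\,2^{q-2}$, and $\KF{1}$ takes this word to $V_2$.

\subsubsection{The case $r\geq1$}\label{typical}
Consider the anchors
\[
\mathbf{o}=\bar2\bar1\bar2\bar1,\quad \mathbf{u}=\bar22\bar2\bar1,\quad \mathbf{v}=\bar22\bar21,\quad
\mathbf{w}=22\bar2\bar1,\quad \mathbf{y}=22\bar21,\quad \mathbf{z}=2211.
\]
Their values of $(P,Q)$ are $(0,0),(1,1),(2,0),(0,2),(1,1),(0,0)$. Writing $\mathbf{s}^{ij}=g^{-i}h^{-j}\mathbf{s}$, we have $0$-arrows
\[
\mathbf{o}\to\mathbf{u}^{01},\quad \mathbf{u}\to\mathbf{v},\quad \mathbf{u}^{10}\to\mathbf{w}^{01},\quad
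\mathbf{v}^{10}\to\mathbf{y}^{01},\quad \mathbf{w}\to\mathbf{y},\quad \mathbf{y}^{10}\to\mathbf{z}.
\]
By (W2) they persist when a word is appended. For $0\leq k<P$ and $0\leq l<Q$, put
\[
\tau_{kl}=(\bar2\bar1)^{r-1}(21)^s\,\bar1^k\,\bar2^{P-1-k}\,1^l\,2^{Q-1-l}.
\]
We take the anchors
\[
O=\mathbf{o}\tau_{00},\quad U_{kl}=\mathbf{u}\tau_{kl},\quad V_k=\mathbf{v}\tau_{k0},\quad
W_l=\mathbf{w}\tau_{0l},\quad Y_{kl}=\mathbf{y}\tau_{kl},\quad Z=\mathbf{z}\tau_{00}.
\]
They exist exactly under the conditions in Table \ref{tab}, and $U_{00}$ has weight $\omega$.
For such an anchor $\mathbf{s}\tau_{kl}$, rule (W1) shows that $g^{-1}$ gives $\mathbf{s}^{10}\tau_{kl}$ if $k<P(\mathbf{s})$,
and $\mathbf{s}\tau_{k+1,l}$ if $k=P(\mathbf{s})$. The rule for $h^{-1}$ is analogous.
So for $k,l\in\{0,1\}$ we get the following $0$-arrows, whenever both anchors exist.
\begin{align*}
g^{-k}O&\to\mathbf{u}^{01}\tau_{k0}=h^{-1}U_{k0},& U_{kl}&\to\mathbf{v}\tau_{kl}=h^{-l}V_k,\\
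g^{-1}U_{0l}&\to\mathbf{w}^{01}\tau_{0l}=h^{-1}W_l,& g^{-1}U_{1l}&\to\mathbf{v}\tau_{2l}=h^{-l}V_2,\\
g^{-1}V_k&\to\mathbf{y}^{01}\tau_{k0}=h^{-1}Y_{k0},& g^{-k}W_l&\to\mathbf{y}\tau_{kl}=Y_{kl},\\
g^{-k}W_2&\to\mathbf{y}\tau_{k2}=h^{-1}Y_{k1},& g^{-1}Y_{0l}&\to\mathbf{z}\tau_{0l}=h^{-l}Z.
\end{align*}
By \eqref{dict}, these are the twenty edges of Table \ref{tab}.

\subsection{Proof of (R1)--(R3)}
By Lemma \ref{cover}, $\Gamma(X_\omega)\cong\Gamma_\omega$. So $X_\omega$ satisfies (R1)--(R3).
The $X_\omega$ are pairwise nonisomorphic, since $\omega$ is the weight of the only anchor with no incoming edge.
By Frobenius coordinates, the map
\[
\lambda\mapsto(\lambda_1,(\lambda'_1-1)_+,(\lambda_2-1)_+,(\lambda'_2-2)_+)
\]
is a bijection from the $(2|2)$-hooks of size $d$ to the elements of $\Omega$ with sum $d$.
By Theorem \ref{bkk} and counting, every $\B(\lambda)$ is therefore isomorphic to some $X_\omega$.
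This proves that normal graphs satisfy the axioms. \qed

\section{Proof of Theorem \ref{main}: uniqueness}

\subsection{Small rank}

\begin{Prop}\label{small}
Let $m,n\leq2$. A connected graph $X$ satisfying the axioms is normal.
\end{Prop}

\begin{proof}
First let $m=n=2$. The sum $p+q+r+s$ is constant on $X$, so there is an anchor $t$ with $3p+2q+r$ maximal.
It has no incoming edge. Let $\omega=(p,q,r,s)$ be its weight.
If $r+s>0$, the central edge at $t$ is an outgoing $\oa$, so $r\geq1$ and $Q\geq1$.
If $Q\geq1$, the right edge at $t$ is an outgoing $\od$, so $P\geq1$. Hence $\omega\in\Omega$.

By Lemmas \ref{slide} and \ref{cover}, we have $X\cong X_\omega$ once we find all edges of $\Gamma_\omega$ in $\Gamma(X)$, starting from $U_{00}=t$.
Assume $\omega\neq0$. Lemma \ref{ports} (2)--(4) give the following for an anchor $x$ with no incoming $\oc$ or $\od$.
\begin{enumerate}
\item[($*$)] If $x$ has an incoming $\ob$ and $P(x)>0$, then $\oc x\neq\ZERO$.
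If $x$ has an outgoing $\ob$ and $Q(x)>0$, then $\od x\neq\ZERO$.
\end{enumerate}
This applies in particular if $x$ lies on an $\oa$-edge or has no central edge.

We already have $O=\od t$ if $Q\geq1$, and $V_0=\oa t$ if $r\geq1$.
The left edge at $t$ is a $\ob$, by Lemma \ref{ports} (4) if $Q\geq1$ and by \eqref{shift} if $Q=0$. Put $W_0=\ob t$.
If $r\geq1$, then (R1) gives $Y_{00}=\ob V_0=\oa W_0$, and ($*$) gives $Z=\oc Y_{00}$ and, for $Q\geq2$, $U_{01}=\od V_0$.
For any $r$, ($*$) gives $Y_{10}=\oc W_0$ if $P\geq2$.

Now let $x$ be an anchor with $\od x\neq\ZERO\neq\oc\ob x$.
By (R3), the anchors $x'=\ob\od x$ and $x''=\oa x'$ exist and $\ob x''=\oc\ob x$.
By ($*$), $\oc x'$ exists if $P(x')>0$ and $\od x''$ exists if $Q(x'')>0$.
If both exist, then $\ob\od x''=\oc x'$ by (R2).
When $P\geq2$ and $Q\geq1$, we apply this to $x=t$ and obtain $U_{10},V_1,V_2,U_{11}$ with their edges.
When $r\geq1$ and $Q\geq2$, we apply it to $x=V_0$ and obtain $W_1,Y_{01},Y_{11},W_2$ with their edges.
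These are all the edges of $\Gamma_\omega$.

Next let $(m,n)=(2,1)$, and call $x$ an anchor if $gx=\ZERO$.
Lemma \ref{slide} and Lemma \ref{ports} (1), (2) hold with the same proofs, with $h$ omitted and with only the edges $\oa,\oc$.
Take an anchor $t$ with no incoming edge, and let $(p,r,s)$ be its weight.
If $r+s>0$, then $r\geq1$ and there is a path $t\to\oa t\to\oc\oa t$. If $p>r$, there is an edge $t\to\oc t$.
These anchors have distinct weights and no further edges, so $(p,r,s)$ determines $X$.
For $\lambda=(p,r,1^s)$, the highest weight vertex of $\B(\lambda)$ is an anchor of this weight with no incoming edge.
Thus $X\cong\B(\lambda)$.

The case $(1,2)$ follows by Remark \ref{sym}.
For $(1,1)$, the graph is a vertex of weight $0$ or a single arrow starting at a weight $(r,s)$ with $r\geq1$. The latter is $\B((r,1^s))$.
\end{proof}

\subsection{A branching lemma}

\begin{Lem}\label{branch}
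Let $k_0\in\{\overline{m-1},n-1\}$ be nonzero, let $J=I\setminus\{k_0\}$, and let $N,N'$ be connected normal graphs.
\begin{enumerate}
\item There is exactly one $J$-component $N^\flat$ of $N$ on which $g_{k_0}$ vanishes identically.
Every vertex of $N$ can be carried into $N^\flat$ by $J$-operators and $g_{k_0}$.
\item Every isomorphism $N^\flat\to N'^\flat$ extends to an isomorphism $N\to N'$.
\end{enumerate}
If $k_0=n-1$, then $\B(\lambda)^\flat$ consists of the tableaux in which every row ends with $n$.
\end{Lem}

\begin{proof}
By Remark \ref{sym}, we may take $k_0=n-1$ and $N=\B(\lambda)$.
By Theorem \ref{bkk} for $\gl(m|n-1)$, the $J$-components are the nonempty sets $N_\kappa\cong\B(\kappa)$
of tableaux in which the letters $n$ occupy $\lambda/\kappa$.
Let $\lambda^\flat$ be $\lambda$ with the last box of each row removed.
It is an $(m|n-1)$-hook, and $g_{k_0}$ vanishes on $N_{\lambda^\flat}$ because $\wt_n$ is maximal there.

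If $\kappa\neq\lambda^\flat$, choose a tableau in $N_\kappa$ with $n-1$ at the end of every row of $\kappa$.
One exists because $\kappa^\flat$ is an $(m|n-2)$-hook. Let $i$ be minimal with $\kappa_i=\lambda_i>0$.
Each earlier row contributes a matched pair $n,n-1$ to the reading word, so the letter $n-1$ in row $i$ is unmatched.
Hence $g_{k_0}$ does not vanish on $N_\kappa$. Since $g_{k_0}$ increases $\wt_n$, part (1) follows.

The weighted graph $N^\flat$ determines $\lambda^\flat$ and the number $\wt_n$ of rows of $\lambda$, and so it determines $\lambda$.
In (2) there is thus an isomorphism $N\to N'$. It extends the given one because $N^\flat$ has no nontrivial automorphism.
\end{proof}

\subsection{Confluence of components}
Let $I_0$ be the set of colors of some $\gl(m_0|n_0)$, and let $k_0$ and $J=I_0\setminus\{k_0\}$ be as in Lemma \ref{branch}.
Let $H$ be a set of further colors, and for $k\in H$ let $g_k$ denote a fixed one of $\KE{k},\KF{k}$.
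Let $X,X'$ be connected good $(I_0\sqcup H)$-colored graphs in which an arrow changes the weight by a vector depending only on its color.
Assume that they satisfy the following.
\begin{enumerate}
\item[(E1)] The $I_0$-components, with weights restricted to the letters of $\gl(m_0|n_0)$, are normal.
\item[(E2)] The $(H\cup\{k_0\})$-component of any vertex $x$ has a unique vertex $\hat x$ killed by all $g_k$ with $k\in H\cup\{k_0\}$,
and these operators carry $x$ to $\hat x$. The weight of $\hat x$ determines this component up to isomorphism, in $X$ and $X'$ alike.
\item[(E3)] Each color in $H$ commutes with each color in $J$. If $k\in H$ and $g_kx\neq\ZERO\neq g_{k_0}x$, then $g_kg_{k_0}x\neq\ZERO$.
\item[(E4)] There is a function $\dep$ of the weight, with values in $\N$, that is constant on $I_0$-components
and is decreased by every $g_k$ with $k\in H$.
\end{enumerate}
A vertex $x$ is \emph{active} if $g_kx\neq\ZERO$ for some $k\in H$. An $I_0$-component is \emph{terminal} if it has no active vertex.

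\begin{Prop}\label{glue}
Each of $X,X'$ has exactly one terminal component. Every isomorphism between these two components extends to an isomorphism $X\to X'$.
\end{Prop}

\begin{proof}
By (E3), the $J$-operators and $g_{k_0}$ preserve activity. Lemma \ref{branch} therefore gives:
\begin{enumerate}
\item[($**$)] If an $I_0$-component $N$ is not terminal, then all vertices of $N^\flat$ are active,
and every active vertex of $N$ is carried into $N^\flat$, through active vertices, by $J$-operators and $g_{k_0}$.
\end{enumerate}

By induction on depth, we assign to each vertex $x$ a terminal component $T(x)$,
so that $T$ is constant on $I_0$-components and $T(g_kx)=T(x)$ whenever $k\in H$ and $g_kx\neq\ZERO$.
On a terminal component $N$ we put $T=N$. Otherwise let $x\in N$ be active.
For every $k\in H$ with $g_kx\neq\ZERO$, the induction hypothesis and (E2) give $T(g_kx)=T(\hat x)$.
This value does not change if $x$ is replaced by $g_{k_0}x$, because $\hat x$ does not change.
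Nor does it change if $x$ is replaced by $ox$ for a $J$-operator $o$, because $g_kox=og_kx$.
By ($**$) it depends only on $N$, and we take it as the value of $T$ on $N$.
Now $T$ is constant along all arrows, so the terminal component is unique.
It is also the only $I_0$-component of minimal depth, since any such component is terminal.

We extend the given isomorphism by induction on depth.
Let $d$ exceed the minimal depth. Suppose that $\phi$ is a weight-preserving bijection between the vertices of depth less than $d$ in $X$ and in $X'$,
and that it commutes with the $I_0$-operators and with $g_k$ for $k\in H$.

Let $x\in X$ be active of depth $d$. Then $\dep(\hat x)<d$, and $\phi(\hat x)$ is killed by all $g_k$ with $k\in H\cup\{k_0\}$.
By (E2), there is a unique isomorphism $\theta$ of $(H\cup\{k_0\})$-components with $\theta(\hat x)=\phi(\hat x)$.
It agrees with $\phi$ at each vertex $y$ of depth less than $d$,
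because one sequence of operators $g_k$ carries both $\theta(y)$ and $\phi(y)$ to $\phi(\hat x)$.
Put $\psi(x)=\theta(x)$. Then
\begin{equation}\label{psi}
g_k\psi(x)=\phi(g_kx)\quad(k\in H),\qquad g_{k_0}\psi(x)=\psi(g_{k_0}x).
\end{equation}
The same construction with $\phi^{-1}$ inverts $\psi$, so $\psi$ is a bijection between the active vertices of depth $d$.

Let $o$ be a $J$-operator, and choose $k\in H$ with $g_kx\neq\ZERO$.
By (E3) and \eqref{psi}, the operator $o$ is defined at all or none of the vertices $x$, $g_kx$, $\phi(g_kx)$, $\psi(x)$.
If it is defined, then
\[
g_k\psi(ox)=\phi(og_kx)=o\,g_k\psi(x)=g_k\,o\psi(x)\neq\ZERO.
\]
Hence $\psi$ commutes with $o$.

Let $N$ be an $I_0$-component of depth $d$. It is not terminal.
So $\psi$ maps $N^\flat$ isomorphically onto a $J$-component killed by $g_{k_0}$,
that is, onto $N'^\flat$ for an $I_0$-component $N'$ of $X'$.
The map $N\mapsto N'$ is a bijection, with inverse given by $\psi^{-1}$.
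By Lemma \ref{branch} (2), $\psi|_{N^\flat}$ extends to an isomorphism $\phi_N:N\to N'$.
It preserves all coordinates of the weight, since it does so on $N^\flat$.
By ($**$), $\phi_N$ agrees with $\psi$ on the active vertices of $N$, and $\phi_N^{-1}$ agrees with $\psi^{-1}$ on those of $N'$.
In particular, $\phi_N$ takes inactive vertices to inactive vertices.
By \eqref{psi}, the maps $\phi_N$ extend $\phi$ to depth $d$.
\end{proof}

\subsection{Induction on the rank}
Let $X$ be connected and satisfy (L1)--(L4). Suppose that $n\geq3$ and that the restriction of $X$ to $\gl(m|n-1)$ is normal.
We claim that $X$ is normal.

Take $I_0=I\setminus\{n-1\}$, $k_0=n-2$, $H=\{n-1\}$ and $\dep=\sum_{a\neq n}\wt_a$.
By Theorem \ref{stts}, the $\{n-2,n-1\}$-components are finite connected crystals of type $A_2$.
So (E2) holds, with $\hat x$ the lowest vertex. Condition (E3) follows from (L2), (L4) and (St1).
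By \S\ref{red}, every $\B(\lambda)$ satisfies (E1)--(E4) as well.

Let the terminal component $T$ of $X$ be isomorphic to $\B(\kappa)$, and let $c$ be the value of $\wt_n$ on it.
Since $\gamma_{n-1}=0$ on $T$, axiom (L1) gives $c\geq\wt_{n-1}$ there.
On $T^\flat$, the weight $\wt_{n-1}$ is the number of rows of $\kappa$.
Hence $\lambda=\kappa+(1^c)$ is an $(m|n)$-hook with $c$ rows and $\lambda^\flat=\kappa$.
By Lemma \ref{branch} for $\gl(m|n)$, the terminal component of $\B(\lambda)$ is also $\B(\kappa)$ with $\wt_n=c$.
Proposition \ref{glue} gives $X\cong\B(\lambda)$, as claimed.

By Remark \ref{sym}, the corresponding claim holds for $m\geq3$ and the restriction to $\gl(m-1|n)$.
The axioms pass to both restrictions. Theorem \ref{main} now follows from Proposition \ref{small} by induction on $m+n$. \qed

\section{Proof of Theorem \ref{ospthm}}
The crystal $\mathbf{T}(\lambda,\ell)$ satisfies (O1) by Theorem \ref{main}.
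For the colors $\bar m,\dots,\bar1$ it is the crystal of an integrable module of type $M$.
So it satisfies (O2), and it is $M$-admissible by Theorem \ref{stts}.
By our bounds on $m$, the node $\bar m$ is not adjacent to any node $j\geq0$.
The generators for $\bar m$ then commute with those for $j$, and so do the Kashiwara operators. This gives (O3) and (O4).

Conversely, let $X$ be connected and satisfy (O1)--(O4).
Let $I_0$ be the set of colors of $\gl(2|n)$, and take $k_0=\bar1$, $H=\{\bar m,\dots,\bar2\}$ and $g_k=\KE{k}$. Put
\[
\dep=\sum_{k=3}^{m}(m+1-k)\wt_{\bar k}+(m-1)\sum_{a\geq\bar2}\wt_a.
\]
Then (E4) holds, and (E1) holds by Theorem \ref{main}.
Each of $\KE{\bar m},\dots,\KE{\bar1}$ decreases the nonnegative integer $\sum_{k=1}^m(m+1-k)\wt_{\bar k}$.
So Theorem \ref{stts} applies to the $(H\cup\{k_0\})$-components, and with (L1) and (O2) it gives (E2).
Condition (E3) follows from (L4), (O3) and (O4).

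By Theorem \ref{main}, each $I$-component of $X$ is isomorphic to some $\B(\lambda)$. Choose one with $|\lambda|$ minimal.
As $\KE{\bar m}$ decreases the sum of the weights, it vanishes on this component.
So $\varphi_{\bar m}-\varepsilon_{\bar m}\geq0$ at the weight $\hw(\lambda)$, which means that $\lambda\in\mathcal{P}_\ell$.
In $X'=\mathbf{T}(\lambda,\ell)$, the $I$-component of the highest weight vertex is also a copy of $\B(\lambda)$ on which $\KE{\bar m}$ vanishes.
An $I_0$-component of $\B(\lambda)$ of minimal depth is then terminal in both $X$ and $X'$.
By Proposition \ref{glue}, $X\cong X'$. \qed

\section{Proof of Proposition \ref{sharp}}
Let $E\neq E'$ be even components of a connected normal graph $\B$.
Define a graph $\widetilde\B$ on $\B\times\mathbb{Z}/2$, with weights taken from $\B$.
An arrow $x\to y$ lifts to $(x,e)\to(y,e+1)$ if it joins $E$ and $E'$, and to $(x,e)\to(y,e)$ otherwise.
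Clearly $\widetilde\B$ satisfies (L1)--(L3).
It satisfies (L4) and (L5) because the two $0$-arrows of each square in these axioms join the same pair of even components.
Suppose that some closed walk in $\B$ passes between $E$ and $E'$ exactly once.
Then $\widetilde\B$ is connected and has no weight of multiplicity one, so it is not normal.

For (1), take $\B=X_\omega$ with $r\geq1$ and $P,Q\geq3$.
Each of the edges $U_{00}\to V_0$, $U_{11}\to V_2$, $U_{00}\to O$ lies on just one of the five bounded faces of Figure \ref{fig}.
These faces are instances of (R1), (R2), (R3) respectively.
If $E,E'$ are the even components at the ends of one of these edges, then $\widetilde\B$ violates that relation and satisfies the other two.

For (2), let $\B\cong\B((2,1))$ be the component in Example \ref{hexagon}.
Its six displayed words lie in distinct even components.
Indeed, their patterns of barred letters differ except for $2\bar22$ and $2\bar21$, and the words $22$ and $21$ lie in different components for $\gl(n)$.
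Let $E,E'$ contain $\bar2\bar22$ and $\bar2\bar2\bar1$. Then $\widetilde\B$ is connected and not normal.
The projection $\widetilde\B\to\B$ restricts to a covering on each $\{i,j\}$-component.
This covering has degree one if $i,j$ are both even or if they commute.
If $\{i,j\}=\{0,\pm1\}$, the component is normal for $\gl(2|1)$ or $\gl(1|2)$ by Proposition \ref{small}.
It then has a weight of multiplicity one, so the degree is again one. \qed

\begin{thebibliography}{GHPS}

\bibitem[AO]{AO} S.~Assaf and E.~K.~Oguz,
\emph{Toward a local characterization of crystals for the quantum queer superalgebra},
Ann. Comb. \textbf{24} (2020), 3--46; arXiv:1803.06317.

\bibitem[BKK]{BKK} G.~Benkart, S.-J.~Kang and M.~Kashiwara,
\emph{Crystal bases for the quantum superalgebra $U_q(\mathfrak{gl}(m,n))$},
J. Amer. Math. Soc. \textbf{13} (2000), 295--331.

\bibitem[BR]{BR} A.~Berele and A.~Regev,
\emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras},
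Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[GHPS]{GHPS} M.~Gillespie, G.~Hawkes, W.~Poh and A.~Schilling,
\emph{Characterization of queer supercrystals},
J. Combin. Theory Ser. A \textbf{173} (2020), 105235; arXiv:1809.04647.

\bibitem[KMN]{KMN} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima and A.~Nakayashiki,
\emph{Affine crystals and vertex models},
Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992), 449--484.

\bibitem[Kw1]{Kw1} J.-H.~Kwon,
\emph{Crystal bases of $q$-deformed Kac modules over the quantum superalgebra $U_q(\mathfrak{gl}(m|n))$},
Int. Math. Res. Not. (2014); arXiv:1203.5590.

\bibitem[Kw2]{Kw2} J.-H.~Kwon,
\emph{Super duality and crystal bases for quantum ortho-symplectic superalgebras},
Int. Math. Res. Not. (2015); arXiv:1301.1756.

\bibitem[Kw3]{Kw3} J.-H.~Kwon,
\emph{Super duality and crystal bases for quantum ortho-symplectic superalgebras II},
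J. Algebraic Combin. \textbf{43} (2016), 553--588.

\bibitem[New]{New} M.~H.~A.~Newman,
\emph{On theories with a combinatorial definition of ``equivalence''},
Ann. of Math. \textbf{43} (1942), 223--243.

\bibitem[Ste]{Ste} J.~R.~Stembridge,
\emph{A local characterization of simply-laced crystals},
Trans. Amer. Math. Soc. \textbf{355} (2003), 4807--4823.

\bibitem[Tsu]{Tsu} S.~Tsuchioka,
\emph{A local characterization of $B_2$ regular crystals},
arXiv preprint (2017), version of October 30, 2019.

\end{thebibliography}

\end{document}
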